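\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Triple correlation uniqueness on non-compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
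\maketitle

\begin{abstract}
A compactly supported signal on $\R^n$ is determined, up to translation, by its triple correlation. We ask on which connected Lie groups such a theorem holds. The known results for non-abelian groups assume that the operator-valued Fourier transform of the signal is invertible, and compact support does not guarantee this.

Our main result is a classification. The triple correlation determines every compactly supported probability measure on a connected Lie group $G$ if and only if $G$ has no non-trivial compact subgroup. On these groups, autocorrelations of order at most five determine every real continuous signal of compact support. On all other groups, no finite order suffices. For simply connected solvable groups, we show that order three determines arbitrary compactly supported complex measures, by proving a non-commutative version of Kotlarski's deconvolution lemma. This extends the third-order classification to signed signals on all connected matrix groups.

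We also show that compact subgroups account for all of the ambiguity. If $K$ is a maximal compact subgroup of $G$, then the autocorrelations over $G$ up to order $d+4\dim(G/K)$ determine the moments over $K$ up to order $d$ of a translate of the signal. No genericity or boundary condition is needed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Problem setup}

Let $G$ be a connected Lie group with left Haar measure $dg$. It acts on signals $f:G\to\R$ by left translation, $(a\cdot f)(x)=f(a^{-1}x)$. The basic invariants of this action are the \emph{autocorrelations}
\begin{align}
A_f^{(d)}(x_1,\dots,x_d)=\int_G f(gx_1)\cdots f(gx_d)\,dg. \label{eq:auto}
\end{align}
The case $d=3$ is the \emph{triple correlation}, whose Fourier transform is the bispectrum. We want to know when a fixed number of autocorrelations determines the orbit $\{a\cdot f: a\in G\}$.

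This question arises in pattern recognition, where autocorrelations serve as invariant descriptors~\cite{Kak12,Smach}. It arises in estimation under group actions, where the required order controls the sample complexity~\cite{Bandeira}. It is also a form of a classical problem in statistics, which asks whether a distribution is determined, up to the group action, by the law of the relative positions in a sample of fixed size~\cite{KLR,Rukhin}.

On $\R^n$, no fixed order determines all integrable signals~\cite{CW}, whereas order three determines all compactly supported ones~\cite{BLW,YI}. We therefore consider compactly supported signals throughout.

\subsection{The Fourier method and its limits}

The proof on $\R^n$ divides by the Fourier transform, which is analytic and hence non-zero almost everywhere. The standard extension to non-abelian groups divides by an operator-valued Fourier transform, and then applies a duality theorem. It requires these operators to be invertible.

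For non-abelian groups this is a real restriction. On the affine group of the line, there are a non-zero finitely supported measure $\lambda$ and a non-zero $u\in L^2$ with $\lambda*u=0$~\cite{LPR}. Smoothing $\lambda$ on the left produces compactly supported smooth signals whose convolution operators have a kernel. The Fourier method gives no information about such signals.

\subsection{Motivating questions and main contributions}

\paragraph{The classification problem.}
Our first question concerns the group rather than the signal.
\begin{quote}
\emph{On which connected Lie groups does a fixed number of autocorrelations determine every compactly supported signal?}
\end{quote}
Call $G$ \emph{compact-free} if its only compact subgroup is trivial. The following is a summary of Theorem~\ref{thm:class}.

\begin{thm}[Informal: classification]
On a compact-free group, order three determines all non-negative signals, and order five determines all real signals. On any other connected Lie group, no finite order suffices, even for non-negative signals.
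\end{thm}

\paragraph{Signed signals.}
The proof of the positive statement uses two factors of the autocorrelation to fix the unknown translation. If the signal changes sign, these factors have to be squared, which raises the order from three to five.
\begin{quote}
\emph{Does the triple correlation suffice without positivity?}
\end{quote}
We answer this by a different, algebraic argument (Theorem~\ref{thm:kot} and Corollary~\ref{cor:triple}).

\begin{thm}[Informal: third-order recovery]
On a simply connected solvable Lie group, the triple correlation determines every compactly supported complex measure, up to translation and a cube root of unity.
\end{thm}

This covers the Heisenberg groups, the affine group of the line, and every other compact-free connected matrix group. One case is not settled. For signed signals on the compact-free groups that are not solvable, such as the universal cover of $\mathsf{SL}(2,\R)$, we prove that order five suffices, but we do not know whether order three does.

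\paragraph{The remaining groups.}
When $G$ has a non-trivial maximal compact subgroup $K$, we show that the non-compact directions cost only an additive constant in the order (Theorem~\ref{thm:red}).

\begin{thm}[Informal: reduction to $K$]
Two signals with the same autocorrelations up to order $d+4\dim(G/K)$ have translates with the same $K$-moments up to order $d$.
\end{thm}

\paragraph{Work structure.}
Section~\ref{sec:problems} formulates the problems and reviews earlier work. Sections~\ref{sec:free}, \ref{sec:solv} and~\ref{sec:compact} state the results for compact-free groups, solvable groups, and groups with compact subgroups. Section~\ref{sec:outlook} gives applications and open questions. The proofs are in the appendices.

\section{Problem statements}\label{sec:problems}

\paragraph{Notation.}
We write $e$ for the identity of $G$ and $\delta_g$ for the point mass at $g$. The space $C_c(G)$ consists of the real continuous functions of compact support, and $M_c(G)$ of the complex measures of compact support. The convolution $\mu*\nu$ is the image of $\mu\otimes\nu$ under multiplication, and $\check\mu$ is the image of $\mu$ under inversion. A sequence of \emph{shrinking neighborhoods} of a point is a decreasing sequence of relatively compact open neighborhoods whose closures intersect in that point. Haar measure on a compact group has mass one.

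\subsection{Recovery from autocorrelations}

\begin{definition}[Triple correlation of a measure]
For $\mu\in M_c(G)$, let $T_\mu$ be the image of $\mu\otimes\mu\otimes\mu$ under the map $(g,x,y)\mapsto(g^{-1}x,g^{-1}y)$.
\end{definition}

If $\mu=f\,dg$, then $T_\mu$ has density $A_f^{(3)}(e,x,y)$. If $\mu$ is a probability measure, then $T_\mu$ is the law of $(X_0^{-1}X_1,X_0^{-1}X_2)$ for independent samples $X_0,X_1,X_2$ from $\mu$.

\begin{problem}[Recovery from autocorrelations]
Determine $\mu\in M_c(G)$ from $T_\mu$, or $f\in C_c(G)$ from $A_f^{(1)},\dots,A_f^{(d)}$, up to left translation.
\end{problem}

\subsection{Recovery from repeated measurements}

For $\mu_0,\mu_1,\mu_2\in M_c(G)$, let $B(\mu_0,\mu_1,\mu_2)$ be the image of $\mu_0\otimes\mu_1\otimes\mu_2$ under $(g,x,y)\mapsto(gx,gy)$. For probability measures, this is the joint law of two measurements $ZX$ and $ZY$ of a hidden element $Z$, with independent errors $X$ and $Y$. Note that
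\begin{align}
T_\mu=B(\check\mu,\mu,\mu). \label{eq:TB}
\end{align}

\begin{problem}[Recovery from repeated measurements]\label{prob:kot}
Determine $\mu_0,\mu_1,\mu_2$ from $B(\mu_0,\mu_1,\mu_2)$, up to scalars and the substitution $(\mu_0*\delta_{a^{-1}},\delta_a*\mu_1,\delta_a*\mu_2)$ with $a\in G$.
\end{problem}

\subsection{Assumptions on the group}\label{sec:assum}

We use the Malcev--Iwasawa theorem~\cite{Hoch}: every compact subgroup of a connected Lie group $G$ lies in a maximal one, the maximal compact subgroups $K$ are connected and conjugate, and $G$ is diffeomorphic to $K\times\R^\ell$. In particular, compact-free groups are simply connected, and every other connected Lie group contains a circle. A non-trivial connected semisimple matrix group has a non-trivial compact subgroup~\cite{Knapp}. By the Levi decomposition, a compact-free connected matrix group is therefore solvable.

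\subsection{Prior work on correlations over groups}

\paragraph{Abelian groups.}
Autocorrelations of all orders determine an integrable function up to translation~\cite{AK}. Bounded orders are studied in~\cite{CW,BLW,YI,JK}. Problem~\ref{prob:kot} was solved on $\R$ by Kotlarski~\cite{Kot} for non-vanishing characteristic functions. See~\cite{EW} for weaker hypotheses and~\cite{Feldman} for other abelian groups.

\paragraph{Non-abelian groups.}
Kakarala~\cite{Kak92,Kak12} and Smach et al.~\cite{Smach} proved that the bispectrum determines signals with invertible Fourier coefficients on compact groups. For band-limited signals see~\cite{ES}. Kakarala's thesis~\cite{Kak92} carries the method to non-compact groups through Tatsuuma duality. Prandi and Gauthier~\cite{PG} prove completeness under an invertibility hypothesis on abelian, compact and Moore groups. Rukhin~\cite{Rukhin} gives sufficient conditions in the statistical formulation, for compact groups and for plane motions. Garncarek~\cite{Garn} proved that $M_c(G)$ has no zero divisors when $G$ is simply connected and supersolvable. That is a statement about cancelling a known factor, whereas all three factors in Problem~\ref{prob:kot} are unknown.

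\paragraph{Extreme points of the support.}
Fixing a translation by means of extreme points is a known device for reconstructing finite sets from their small subsets~\cite{RS,PRS}. Balanov, Bendory and Edidin~\cite{BBE} extract $\mathsf{SO}(n)$ moments of order $d$ from $\mathsf{SE}(n)$ autocorrelations of order $d+2$, for signals on a ball with a non-vanishing antipodal correlation on its boundary. They express the moment as a limit of ratios of autocorrelations. Our formulas~\eqref{eq:three}, \eqref{eq:five} and~\eqref{eq:redlimit} use this limit of ratios.

\paragraph{Our contribution relative to prior art.}
We place no condition on the signal's Fourier transform or on its behavior at the boundary of its support. We know of no earlier uniqueness theorem of bounded order that covers all compactly supported signals on a non-abelian connected Lie group, even the Heisenberg group.

\section{Recovery on compact-free groups}\label{sec:free}

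\subsection{Extreme points}

\begin{lem}[An invariant order]\label{lem:order}
A compact-free connected Lie group has a left-invariant total order in which every non-empty compact set has a largest element.
\end{lem}

The proof is in Appendix~\ref{app:order}. Fix such an order, let $S\subset G$ be non-empty and compact, and put $p=\max(S^{-1}S)$. If $p=a^{-1}b$ with $a,b\in S$, then left invariance forces $b=\max S$. Hence $a=bp^{-1}$ is also determined, that is,
\begin{align}
\{g\in S: gp\in S\}=\{a\}. \label{eq:unique}
\end{align}
Two points of $S$ in relative position $p$ therefore have a known absolute position.

\subsection{Reconstruction formulas}

\begin{thm}[Probability measures]\label{thm:three}
Let $G$ be compact-free, and let $\mu$ be a probability measure with compact support $S$. Let $p,a$ be as in~\eqref{eq:unique}, and let $U_n$ be shrinking neighborhoods of $p$. Then, in the sense of weak convergence,
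\begin{align}
\delta_{a^{-1}}*\mu=\lim_{n\to\infty}\frac{T_\mu(U_n\times\,\cdot\,)}{T_\mu(U_n\times G)}. \label{eq:three}
\end{align}
The point $p$ depends only on $T_\mu$. Consequently, compactly supported probability measures with the same triple correlation are left translates of each other.
\end{thm}

\begin{thm}[Real signals]\label{thm:five}
Let $G$ be compact-free, and let $f\in C_c(G)$ have support $S\neq\emptyset$. With $p,a,U_n$ as above, for every $y\in G$,
\begin{align}
f(ay)=\lim_{n\to\infty}\frac{\int_{U_n}A_f^{(5)}(e,e,x,x,y)\,dx}{\int_{U_n}A_f^{(4)}(e,e,x,x)\,dx}. \label{eq:five}
\end{align}
The point $p$ depends only on $A_f^{(4)}$. Consequently, signals in $C_c(G)$ with the same autocorrelations of orders four and five are left translates of each other.
\end{thm}

Both theorems are proved in Appendix~\ref{app:formulas}.

\begin{remark}
Order three cannot be lowered when $G$ is non-trivial. If $g^2\ne e$, then the measures $\frac13\delta_e+\frac23\delta_g$ and $\frac23\delta_e+\frac13\delta_g$ give the same law of $X_0^{-1}X_1$, and they are not left translates.
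\end{remark}

\section{Third-order recovery on solvable groups}\label{sec:solv}

For a signed measure, the denominator of~\eqref{eq:three} can vanish, or can be much smaller than the total variation of the numerator. We avoid this difficulty by solving Problem~\ref{prob:kot}.

\begin{thm}[Non-commutative Kotlarski lemma]\label{thm:kot}
Let $G$ be a simply connected solvable Lie group. Let $\mu_j,\nu_j\in M_c(G)$ for $j=0,1,2$, with all $\mu_j$ non-zero. Then $B(\mu_0,\mu_1,\mu_2)\neq0$. If
\begin{align*}
B(\mu_0,\mu_1,\mu_2)=B(\nu_0,\nu_1,\nu_2),
\end{align*}
then there are $a\in G$ and scalars with $\lambda_0\lambda_1\lambda_2=1$ such that
\begin{align*}
\nu_0=\lambda_0\,\mu_0*\delta_{a^{-1}},\qquad \nu_1=\lambda_1\,\delta_a*\mu_1,\qquad \nu_2=\lambda_2\,\delta_a*\mu_2.
\end{align*}
\end{thm}

The proof is in Appendix~\ref{app:solv}. We sort the moments of a measure along the commutator subgroup by weight, and call the first non-zero one its symbol. Comparing symbols determines the translation modulo the commutator subgroup. We then examine the first remaining discrepancy between the two triples, and find that it is always an infinitesimal translation, possibly in a complex direction. Finitely many corrections remove all discrepancies. Compact support then forces the resulting translation to be real.

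\begin{corollary}[Triple correlation uniqueness]\label{cor:triple}
Let $G$ be a simply connected solvable Lie group, and let $\mu,\nu\in M_c(G)$. Then $T_\mu=T_\nu$ if and only if $\nu=\lambda\,\delta_a*\mu$ for some $a\in G$ and $\lambda^3=1$. For real measures one can take $\lambda=1$.
\end{corollary}

\begin{proof}
By~\eqref{eq:TB} and Theorem~\ref{thm:kot}, $T_\mu=0$ only for $\mu=0$. If $T_\mu=T_\nu\ne0$, the theorem gives $\nu=\lambda\,\delta_a*\mu$. Then $T_\nu=\lambda^3T_\mu$, so $\lambda^3=1$. If both measures are real, so is $\lambda$. The converse is immediate.
\end{proof}

\section{Groups with compact subgroups}\label{sec:compact}

\subsection{Failure at every finite order}

The familiar obstruction on the circle transfers to any group that contains one. The proof is in Appendix~\ref{app:fail}.

\begin{proposition}\label{prop:fail}
Let $G$ be a connected Lie group that is not compact-free. For every $d$ there are non-negative $f,h\in C_c(G)$ that have the same autocorrelations of orders at most $d$ and are not left translates of each other.
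\end{proposition}

\subsection{Reduction to a maximal compact subgroup}

Let $K$ be a maximal compact subgroup of $G$, and put $\ell=\dim(G/K)$. The \emph{$K$-moments} of $f$ are
\begin{align*}
M_f^{(k)}(y_1,\dots,y_k)=\int_K f(\kappa y_1)\cdots f(\kappa y_k)\,d\kappa,\qquad y_j\in G.
\end{align*}
They determine the autocorrelations of the same order, because left invariance gives $A_f^{(k)}(x_1,\dots,x_k)=\int_G M_f^{(k)}(gx_1,\dots,gx_k)\,dg$. The next theorem, proved in Appendix~\ref{app:red}, is a converse.

\begin{thm}[Reduction to $K$]\label{thm:red}
Let $G$ be a connected Lie group and $d\geq1$. Suppose that $f,h\in C_c(G)$ have the same autocorrelations of orders at most $d+4\ell$. Then there are left translates $\tilde f$ of $f$ and $\tilde h$ of $h$ such that $M_{\tilde f}^{(k)}=M_{\tilde h}^{(k)}$ for all $k\le d$.
\end{thm}

\subsection{The classification}

\begin{thm}[Classification]\label{thm:class}
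For a connected Lie group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is compact-free.
\item Any two compactly supported probability measures with the same triple correlation are left translates.
\item Any two signals in $C_c(G)$ with the same autocorrelations of orders at most five are left translates.
\item There is $d$ such that any two non-negative signals in $C_c(G)$ with the same autocorrelations of orders at most $d$ are left translates.
\end{enumerate}
If $G$ is solvable or is a matrix group, these conditions are also equivalent to the following.
\begin{enumerate}\setcounter{enumi}{4}
\item Any two real measures in $M_c(G)$ with the same triple correlation are left translates.
\end{enumerate}
\end{thm}

\begin{proof}
Theorems~\ref{thm:three} and~\ref{thm:five} show that (1) implies (2) and (3). Each of (2) and (3) implies (4); for (2), normalize by $A_f^{(1)}(e)=\int f$. Proposition~\ref{prop:fail} shows that (4) implies (1). If $G$ is solvable or a matrix group, then (1) makes it simply connected and solvable (Section~\ref{sec:assum}), and Corollary~\ref{cor:triple} gives (5). Finally, (5) implies (2).
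\end{proof}

\section{Applications and outlook}\label{sec:outlook}

\subsection{Applications to statistical identification}

Let $X_0,X_1,\dots$ be independent samples from a compactly supported law on $G$. Theorem~\ref{thm:class} gives a dichotomy. Either the law of $(X_0^{-1}X_1,X_0^{-1}X_2)$ always identifies the underlying law up to translation, or no fixed sample size always does.

Theorem~\ref{thm:kot} also identifies the latent variable in a model with repeated measurements. For probability measures its scalars equal one, which gives the following.

\begin{corollary}
Let $Z,X,Y$ be independent random elements with compactly supported laws in a simply connected solvable Lie group. Among such triples, the law of $(ZX,ZY)$ determines the three laws up to the substitution $(Za^{-1},aX,aY)$.
\end{corollary}

This applies, for example, to random increasing affine maps of the line, and to random upper triangular matrices with positive diagonal.

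\subsection{Applications to signals on homogeneous spaces}

A compactly supported signal on $G/K$ lifts to one on $G$, so Theorem~\ref{thm:red} applies to it. On Euclidean or hyperbolic space, with $G$ the group of orientation-preserving isometries, it reduces the comparison of two signals to the comparison of their rotational moments about suitable centers. In dimension $n$, the proof uses a single stage with $n+1$ points, so the additional order is $2n+2$. In the Euclidean case this is larger than the additional order two of~\cite{BBE}, but it holds for every continuous signal of compact support.

\subsection{Open questions and future work}

\paragraph{Signed signals on non-solvable groups.}
A compact-free group that is not solvable has the universal cover of $\mathsf{SL}(2,\R)$ as a quotient. On such a group, the least order that determines all real signals is three, four or five. We do not know which. The filtration in Appendix~\ref{app:solv} needs a nilpotent commutator subgroup, and so does not apply.

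\paragraph{Stability.}
Our theorems concern exact data. Quantitative versions of~\eqref{eq:three} and~\eqref{eq:five} would depend on how much mass lies near the extreme points of the support. It remains to find the optimal rates of estimation.

\paragraph{The additional order.}
We have not optimized the constant $4\ell$ in Theorem~\ref{thm:red}. Theorem~\ref{thm:five} shows that it can be replaced by $4$ when $K$ is trivial. Is there a bound that does not depend on $G$?

\appendix
\section*{Appendix}

\paragraph{Appendix organization.}
Appendix~\ref{app:free} treats compact-free groups. Appendix~\ref{app:solv} proves the non-commutative Kotlarski lemma. Appendix~\ref{app:compact} treats groups with compact subgroups.

\section{Recovery on compact-free groups}\label{app:free}

\subsection{Proof of Lemma~\ref{lem:order}}\label{app:order}

We use induction on $\dim G$. Assume $G\ne\{e\}$. We first find a closed connected subgroup $H$ of codimension one.

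Recall that $G$ is simply connected. If it is solvable, it has a homomorphism onto $\R$, and we take the identity component of the kernel. Otherwise, the Levi decomposition gives a simply connected group $G_1$ with simple Lie algebra that is both a closed subgroup and a quotient of $G$. Consider an Iwasawa decomposition $G_1=K_1A_1N_1$, and let $\mathfrak k_1$ be the Lie algebra of $K_1$. The subalgebra $[\mathfrak k_1,\mathfrak k_1]$ integrates to a compact subgroup, so it is zero. For a simple real Lie algebra, $\mathfrak k_1$ is non-zero and its center has dimension at most one~\cite{Knapp}. Thus $\dim K_1=1$, and the closed subgroup $A_1N_1$ has codimension one in $G_1$. We take for $H$ the identity component of its preimage in $G$.

The quotient $G/H$ is a connected and simply connected manifold of dimension one, so it is a line. Fix an orientation. Since $G$ is connected, it acts on this line by increasing maps. The group $H$ is compact-free, so by induction it has an order $\prec_H$ as in the lemma. Declare that $g\prec g'$ if $gH<g'H$, or if $gH=g'H$ and $e\prec_H g^{-1}g'$. This is a left-invariant total order.

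A non-empty compact set $S$ meets a highest coset $g_0H$. The compact set $g_0^{-1}S\cap H$ has a largest element $h$, and $g_0h$ is the largest element of $S$. \qed

\subsection{Proofs of Theorems~\ref{thm:three} and~\ref{thm:five}}\label{app:formulas}

\begin{lem}[Concentration]\label{lem:conc}
Let $C_n$ be decreasing compact sets with intersection $C$, and let $\rho_n$ be a probability measure on $C_n$. If a continuous function $\Phi$ equals a constant $c$ on $C$, then $\int\Phi\,d\rho_n\to c$.
\end{lem}

\begin{proof}
For $\varepsilon>0$, the open set $\{|\Phi-c|<\varepsilon\}$ contains $C$. By compactness it contains $C_n$ for all large $n$.
\end{proof}

In both proofs we take $C_n=\{g\in S: g\overline{U_n}\cap S\ne\emptyset\}$. These compact sets decrease, and by~\eqref{eq:unique} their intersection is $\{a\}$.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The first marginal of $T_\mu$ is $\check\mu*\mu$, whose support is $S^{-1}S$. Hence $p$ depends only on $T_\mu$, and the denominator of~\eqref{eq:three} is positive. Let $\rho_n$ be the probability measure proportional to $\mu(gU_n)\,d\mu(g)$. It is carried by $C_n$. The integral of a bounded continuous function $\varphi$ against the ratio in~\eqref{eq:three} equals
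\begin{align*}
\int\Big(\int\varphi(g^{-1}y)\,d\mu(y)\Big)\,d\rho_n(g).
\end{align*}
By Lemma~\ref{lem:conc}, this tends to $\int\varphi(a^{-1}y)\,d\mu(y)$. Two measures with the same triple correlation have the same right-hand side in~\eqref{eq:three}, so they have a common translate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $\Omega=\{f\ne0\}$. The continuous function
\begin{align*}
x\mapsto A_f^{(4)}(e,e,x,x)=\int_G f(g)^2f(gx)^2\,dg
\end{align*}
is non-negative, and is positive exactly on $\Omega^{-1}\Omega$. Its support is therefore $S^{-1}S$. Hence $A_f^{(4)}$ determines $p$, as well as whether $f=0$, and the denominator of~\eqref{eq:five} is positive. The ratio in~\eqref{eq:five} equals $\int f(gy)\,d\rho_n(g)$, where $\rho_n$ is the probability measure proportional to
\begin{align*}
f(g)^2\Big(\int_{U_n}f(gx)^2\,dx\Big)\,dg.
\end{align*}
This measure is carried by $C_n$, so Lemma~\ref{lem:conc} gives the limit $f(ay)$. Uniqueness follows as before.
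\end{proof}

\section{The Kotlarski lemma on solvable groups}\label{app:solv}

Throughout this appendix, $G$ is simply connected and solvable. Its commutator subgroup $N$ is closed, simply connected and nilpotent, and $V=G/N$ is a vector group. Let $\pi:G\to V$ be the projection, $\fn$ the Lie algebra of $N$, and $N_\C$ the simply connected group with Lie algebra $\fn_\C$. A function on $N$ or $N_\C$ is \emph{polynomial} if it is polynomial in exponential coordinates.

We use the standard facts on Malcev coordinates~\cite[\S\S1.1--1.2]{CG}. If the initial segments of a basis $Y_1,\dots,Y_r$ of a nilpotent Lie algebra span subalgebras, then $t\mapsto\exp(t_1Y_1)\cdots\exp(t_rY_r)$ is a polynomial bijection onto the simply connected group, with polynomial inverse. Any non-zero element can be taken as $Y_1$.

Passing to a commutative associated graded ring is a classical way to handle enveloping algebras, as in Cohn's work~\cite{Cohn}. We need a version for distributions on $G$, in which the graded ring is commutative up to shifts of a spectral parameter.

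\subsection{A weighted filtration}

By Lie's theorem, $\fn_\C$ has a basis $X_1,\dots,X_r$ whose tails span $\Ad(G)$-invariant subspaces. The diagonal entries of $\Ad(g)$ are characters of $G$, so they have the form $e^{\alpha_i(\pi g)}$ with $\alpha_i\in V_\C^*$. Since they are trivial on $N$, the bracket $[X_i,X_j]$ is a combination of the $X_l$ with $l>\max(i,j)$.

Choose real weights $w_i>0$ that are linearly independent over $\mathbb Q$ and satisfy $w_{i+1}>2w_i$. Then:
\begin{itemize}
\item[(W1)] $\Ad(g)X_i-e^{\alpha_i(\pi g)}X_i$ is a combination of basis elements of weight greater than $w_i$.
\item[(W2)] $[X_i,X_j]$ is a combination of basis elements of weight greater than $w_i+w_j$.
\end{itemize}
The group $G\times G$ also satisfies (W1) and (W2), with the basis formed by two copies $X_i,X_i'$ of our basis, each carrying the weights $w_i$. The constructions in this subsection and the next, up to and including Lemma~\ref{lem:product}, do not use rational independence. They apply to both groups.

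Let $X\in\fn$ act on smooth functions by $(XP)(g)=\frac{d}{dt}\big|_{t=0}P(\exp(tX)g)$, and extend this action complex linearly. For $m\in\N^r$, where $0\in\N$, put
\begin{align*}
X^m=X_1^{m_1}\cdots X_r^{m_r},\qquad |m|=\sum_i m_iw_i,\qquad \alpha(m)=\sum_i m_i\alpha_i.
\end{align*}
We also use $|m|$ and $\alpha(m)$ for $m\in\mathbb Z^r$. By (W2), interchanging two adjacent factors in a product of the $X_i$ changes it by shorter products of larger total weight. By induction on the length, a product with multiplicities $m$ equals $X^m$ plus a combination of operators $X^{m'}$ with $|m'|>|m|$. We call this \emph{reordering}.

For $\omega\in\R$, define
\begin{align*}
\cP_\omega=\{P\in C^\infty(G): X^mP=0\text{ whenever }|m|>\omega\},\qquad \cP=\bigcup_\omega\cP_\omega.
\end{align*}
Thus $\cP_\omega=0$ for $\omega<0$, and $\cP_0$ is identified with $C^\infty(V)$. The filtration changes only at the values $|m|$ with $m\in\N^r$, which form a closed discrete set. Reordering gives $X^m\cP_\omega\subset\cP_{\omega-|m|}$.

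Write $(L_gP)(g')=P(gg')$. Then $XL_gP=L_g\big((\Ad(g)X)P\big)$. By (W1) and reordering, $L_g$ preserves $\cP_\omega$, and
\begin{align}
X^mL_gP=e^{\alpha(m)(\pi g)}L_gX^mP\qquad\text{for }P\in\cP_{|m|}. \label{eq:Lg}
\end{align}

We next exhibit elements of $\cP$. In the coordinates $\exp(t_rX_r)\cdots\exp(t_1X_1)$ on $N_\C$, the operator $X^l$ agrees at $e$ with $\partial_t^l$. Let $\Pi_m$ be the polynomial $t^m/m!$. By reordering, $(X^kX^l\Pi_m)(e)=0$ whenever $|k|+|l|>|m|$. A polynomial is determined by its derivatives at $e$, so
\begin{align}
X^l\Pi_m=\begin{cases}1,& l=m,\\ 0,& l\neq m,\ |l|\ge|m|.\end{cases} \label{eq:dual}
\end{align}
Fix a smooth section $\varsigma:V\to G$. For a polynomial $\Pi$ on $N$ and $\varphi\in C^\infty(V)$, let $\Pi\otimes\varphi$ be the function $n\,\varsigma(v)\mapsto\Pi(n)\varphi(v)$. By~\eqref{eq:dual}, $\Pi_m\otimes\varphi\in\cP_{|m|}$. The $\Pi_m$ span the polynomials, so $\cP$ contains every $\Pi\otimes\varphi$. By the Stone--Weierstrass theorem, a measure in $M_c(G)$ that vanishes on $\cP$ is zero.

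\subsection{Symbols}

Let $\cA$ be the space of linear functionals on $\cP$ that agree, on each $\cP_\omega$, with some compactly supported distribution. It contains $M_c(G)$. For $v\in\cA$ and $P\in\cP_\omega$, the function $Q(g)=\ip{v}{L_gP}$ is smooth, and
\begin{align}
X^mQ(g)=\ip{v}{L_gX^mP}. \label{eq:XQ}
\end{align}
Hence $Q\in\cP_\omega$. The formula $\ip{u*v}{P}=\ip{u}{Q}$ extends convolution to an associative product on $\cA$.

The \emph{order} $\ord u$ is the least $\omega$ for which $u$ is non-zero on $\cP_\omega$, with $\ord0=\infty$. Suppose that $\ord u\ge\omega$. For $|m|=\omega$, define a compactly supported distribution $u_m$ on $V$ by $\ip{u_m}{\varphi}=\ip{u}{\Pi_m\otimes\varphi}$. If $P\in\cP_\omega$, then~\eqref{eq:dual} shows that $P-\sum_{|m|=\omega}\Pi_m\otimes X^mP$ belongs to $\cP_{\omega'}$ for some $\omega'<\omega$. Therefore
\begin{align}
\ip{u}{P}=\sum_{|m|=\omega}\ip{u_m}{X^mP}\qquad\text{for }P\in\cP_\omega, \label{eq:lead}
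\end{align}
and this identity characterizes the $u_m$. Let $\hat u_m(z)=\ip{u_m}{e^{z(\cdot)}}$ be the Laplace transform of $u_m$, an entire function of $z\in V_\C^*$. With commuting indeterminates $\xi_1,\dots,\xi_r$, put
\begin{align*}
\sigma_\omega(u)=\sum_{|m|=\omega}\hat u_m(z)\,\xi^m.
\end{align*}
By~\eqref{eq:lead}, $\sigma_\omega(u)=0$ exactly when $\ord u>\omega$. The \emph{symbol} of $u\neq0$ is $\sigma(u)=\sigma_{\ord u}(u)$.

\begin{lem}[Product rule]\label{lem:product}
If $\ord u\ge\omega$ and $\ord v\ge\omega'$, then $\ord(u*v)\ge\omega+\omega'$, and
\begin{align*}
\sigma_{\omega+\omega'}(u*v)=\sum_{|m|=\omega,\ |m'|=\omega'}\hat u_m\big(z+\alpha(m')\big)\,\hat v_{m'}(z)\,\xi^{m+m'}.
\end{align*}
\end{lem}

\begin{proof}
Let $P\in\cP_\tau$ and $Q(g)=\ip{v}{L_gP}$. Since $L_gX^mP\in\cP_{\tau-|m|}$, formula~\eqref{eq:XQ} gives $X^mQ=0$ when $\tau-|m|<\omega'$. Thus $Q\in\cP_{\tau-\omega'}$, and $\ip{u}{Q}=0$ when $\tau<\omega+\omega'$.

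Now let $\tau=\omega+\omega'$ and $|m|=\omega$. Apply~\eqref{eq:lead} to $v$, then~\eqref{eq:Lg} to $X^mP$, and then reorder. This gives
\begin{align*}
X^mQ(g)=\sum_{|m'|=\omega'}e^{\alpha(m')(\pi g)}\,\ip{v_{m'}}{(X^{m+m'}P)(\pi g+\,\cdot\,)}.
\end{align*}
Applying~\eqref{eq:lead} to $u$, we obtain $(u*v)_l=\sum_{m+m'=l}(e^{\alpha(m')}u_m)*v_{m'}$ for $|l|=\tau$. Taking Laplace transforms finishes the proof.
\end{proof}

On $G\times G$ we use the variables $(z,z')$ and $(\xi,\xi')$. Let $\Delta,\iota_1,\iota_2:G\to G\times G$ be the diagonal and the two inclusions. Pulling back by these homomorphisms preserves the spaces $\cP_\omega$, since $X_i$ is mapped to $X_i+X_i'$, $X_i$ and $X_i'$, respectively. They therefore induce algebra homomorphisms $\cA(G)\to\cA(G\times G)$ that do not decrease the order. By~\eqref{eq:lead}, they send a term $a(z)\xi^m$ of $\sigma_\omega(u)$ to
\begin{align*}
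a(z+z')(\xi+\xi')^m,\qquad a(z)\xi^m,\qquad a(z')\xi'^m,
\end{align*}
respectively. The images of $\iota_1$ and $\iota_2$ commute. Put $u\otimes v=\iota_1u*\iota_2v$, and extend $B$ to $\cA(G)$ by
\begin{align*}
B(u_0,u_1,u_2)=\Delta u_0*(u_1\otimes u_2).
\end{align*}
From here on, the subscripts $0,1,2$ index the members of a triple.

On $G$, rational independence of the weights implies that $\sigma_\omega(u)$ has at most one monomial. Suppose that $\ord u_j\ge|k_j|$ and $\sigma_{|k_j|}(u_j)=a_j(z)\xi^{k_j}$. By Lemma~\ref{lem:product}, $B(u_0,u_1,u_2)$ has order at least $\omega=|k_0|+|k_1|+|k_2|$, and its $\sigma_\omega$ equals
\begin{align}
a_0\big(z+z'+\alpha(k_1+k_2)\big)\,a_1(z)\,a_2(z')\,(\xi+\xi')^{k_0}\,\xi^{k_1}\,\xi'^{k_2}. \label{eq:symB}
\end{align}
In particular, $B(u_0,u_1,u_2)\ne0$ whenever all $u_j$ are non-zero.

\subsection{Complex translations}

Regard $Z\in\fn_\C$ as the distribution $P\mapsto(ZP)(e)$. Then $\ip{Z*u}{P}=\ip{u}{ZP}$ and $\sigma(X_i)=\xi_i$. Also $\sigma(\delta_g)=e^{z(\pi g)}$. The series
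\begin{align*}
\delta_{\exp Z}=\sum_{j\ge0}\frac{Z^{*j}}{j!}
\end{align*}
terminates on each $\cP_\omega$, and so defines an element of $\cA$. For real $Z$ it is the usual point mass, because $t\mapsto P(\exp tZ)$ is a polynomial for $P\in\cP$. The identities
\begin{align*}
\delta_c*\delta_{c'}=\delta_{cc'},\qquad \Delta\delta_c=\delta_c\otimes\delta_c
\end{align*}
hold for $c,c'\in N$. When tested on a function in $\cP$, both sides are polynomial in $\log c$ and $\log c'$. The identities therefore hold for all $c,c'\in N_\C$. It follows that, for $c\in G$ or $c\in N_\C$, the substitution
\begin{align}
(u_0,u_1,u_2)\mapsto(u_0*\delta_{c^{-1}},\ \delta_c*u_1,\ \delta_c*u_2) \label{eq:gauge}
\end{align}
does not change $B(u_0,u_1,u_2)$. The next two lemmas exclude non-real translations.

\begin{lem}\label{lem:real}
Let $F$ and $\tilde F$ be the Laplace transforms of non-zero compactly supported distributions on a real vector space $V$. If $\tilde F(z)=\lambda e^{z(t)}F(z)$ with $t\in V_\C$, then $t\in V$.
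\end{lem}

\begin{proof}
Suppose that $\operatorname{Im}t\ne0$. Choose a real $z_0$ with $z_0(\operatorname{Im}t)\ne0$ and $F(z_0)\ne0$. The functions $F(\ii\theta z_0)$ and $\tilde F(\ii\theta z_0)$ are entire of exponential type in $\theta$, are not identically zero, and are polynomially bounded for real $\theta$. The assumed identity shows that $F(\ii\theta z_0)$ decays exponentially along one half of the real axis. This contradicts the classical fact that a non-zero entire function $E$ of exponential type, polynomially bounded on $\R$, satisfies $\int_\R\big|\log|E(\theta)|\big|(1+\theta^2)^{-1}d\theta<\infty$; see~\cite[Chapter~III]{Koosis}.
\end{proof}

\begin{lem}\label{lem:realN}
Let $\mu,\nu\in M_c(G)$ with $\mu\ne0$, and let $c\in N_\C$. If $\nu=\delta_c*\mu$ in $\cA$, then $c\in N$.
\end{lem}

\begin{proof}
Complex conjugation inverts $c\bar c^{-1}$, so $c\bar c^{-1}=\exp(2\ii Y)$ with $Y\in\fn$. The element $n=\exp(-\ii Y)c$ equals its conjugate, so $n\in N$. Replacing $\mu$ by $\delta_n*\mu$, we may assume that $c=\exp(\ii Y)$.

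Suppose that $Y\ne0$. Malcev coordinates on $N$ that begin with $Y$ give coordinates $(t,y,v)$ on $G$ in which $Y$ acts as $\partial_t$. Let $\psi(y,v)$ be the product of a polynomial in $y$ and a smooth function of $v$. Let $\mu_\psi$ and $\nu_\psi$ be the images of $\psi\mu$ and $\psi\nu$ under the coordinate $t$. Testing the hypothesis on $t^j\psi\in\cP$ gives
\begin{align*}
\int t^j\,d\nu_\psi=\int(t+\ii)^j\,d\mu_\psi\qquad\text{for all }j\ge0.
\end{align*}
Hence the Laplace transforms satisfy $\hat\nu_\psi(\zeta)=e^{\ii\zeta}\hat\mu_\psi(\zeta)$. By Lemma~\ref{lem:real}, $\mu_\psi=0$. This holds for every $\psi$, so $\mu=0$ by the Stone--Weierstrass theorem. This contradiction shows that $Y=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kot}}

The measures $\mu_j$ are non-zero in $\cA$, so~\eqref{eq:symB} gives $B(\mu_0,\mu_1,\mu_2)\ne0$. Assume that this equals $B(\nu_0,\nu_1,\nu_2)$. Then the $\nu_j$ are non-zero as well.

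\paragraph{Step 1: Matching the symbols.}
Write $\sigma(\mu_j)=a_j\xi^{k_j}$ and $\sigma(\nu_j)=b_j\xi^{l_j}$, and compare the two expressions~\eqref{eq:symB}. Unique factorization of polynomials in $(\xi,\xi')$ gives $l_j=k_j$ for each $j$. The non-zero meromorphic functions $\beta_j=b_j/a_j$ then satisfy
\begin{align*}
\beta_0(z+z'+\kappa)\,\beta_1(z)\,\beta_2(z')=1,\qquad\kappa=\alpha(k_1+k_2).
\end{align*}
Take logarithmic derivatives in $z$ and in $z'$. We find that $d\log\beta_1(z)=d\log\beta_2(z')$, so both are equal to one constant $t\in V_\C$. Thus $\beta_1$ and $\beta_2$ are constant multiples of $e^{z(t)}$, and Lemma~\ref{lem:real} shows that $t\in V$.

Choose $g\in G$ with $\pi g=t$. By Lemma~\ref{lem:product}, $\sigma(\delta_g*\mu_j)$ is a non-zero constant multiple of $e^{z(t)}a_j(z)\xi^{k_j}$. Apply~\eqref{eq:gauge} with $c=g$ to the triple $(\mu_j)$, and multiply its members by suitable scalars whose product is one. We obtain a triple of measures $(\mu_j')$ with the same value of $B$, such that $\sigma(\mu_j')=\sigma(\nu_j)$ for $j=1,2$. By~\eqref{eq:symB}, this equality also holds for $j=0$.

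\paragraph{Step 2: The first discrepancy.}
Let $(u_j)$ be any triple in $\cA$ with
\begin{align*}
B(u_0,u_1,u_2)=B(\nu_0,\nu_1,\nu_2),\qquad \sigma(u_j)=\sigma(\nu_j)=b_j\xi^{k_j}.
\end{align*}
Put $\epsilon_j=\nu_j-u_j$, and define the \emph{gap}
\begin{align*}
\gamma=\min_j\big(\ord\epsilon_j-|k_j|\big)\in(0,\infty].
\end{align*}
Suppose that $\gamma<\infty$. We claim that $\gamma=w_i$ for some $i$, and that a substitution~\eqref{eq:gauge} with $c\in N_\C$ preserves the symbols and strictly increases the gap.

By rational independence, $\gamma=|m|$ for a unique non-zero $m\in\mathbb Z^r$, and
\begin{align*}
\sigma_{|k_j|+\gamma}(\epsilon_j)=c_j(z)\,\xi^{k_j+m}.
\end{align*}
Here $c_j=0$ if $k_j+m$ has a negative entry, and the $c_j$ are not all zero. Expand the identity $B(u_0+\epsilon_0,u_1+\epsilon_1,u_2+\epsilon_2)=B(u_0,u_1,u_2)$ by trilinearity. The terms containing two or more $\epsilon_j$ have order at least $\sum_j|k_j|+2\gamma$. Apply~\eqref{eq:symB} to the three remaining terms, at the level $\sum_j|k_j|+\gamma$. Then divide by
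\begin{align*}
b_0\big(z+z'+\kappa+\alpha(m)\big)\,b_1(z)\,b_2(z')\,(\xi+\xi')^{k_0}\xi^{k_1}\xi'^{k_2}.
\end{align*}
The result is
\begin{align}
F_0(z+z')\,(\xi+\xi')^m+F_1(z)\,\xi^m+F_2(z')\,\xi'^m=0, \label{eq:linear}
\end{align}
where
\begin{align*}
F_0(z)=\frac{c_0(z+\kappa)}{b_0(z+\kappa+\alpha(m))},\qquad F_1=\frac{c_1}{b_1},\qquad F_2=\frac{c_2}{b_2}.
\end{align*}

Since $m\ne0$, the Laurent monomials $\xi^m$ and $\xi'^m$ are linearly independent. If $F_0$ were zero, then all the $c_j$ would be zero. So $F_0\ne0$, and~\eqref{eq:linear}, at a generic point $(z,z')$, expresses $(\xi+\xi')^m$ as a combination of two Laurent monomials. Such a combination has no pole along $\xi_i+\xi_i'=0$, so $m$ has no negative entry. The polynomial $(\xi+\xi')^m$ then has $\prod_i(m_i+1)$ monomials, and this number is at most two. Hence $m$ is the $i$-th unit vector for some $i$, and $\gamma=w_i$.

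Equation~\eqref{eq:linear} now says that $F_1(z)=F_2(z')=-F_0(z+z')$. These functions therefore equal a constant $\beta\in\C$, which means that
\begin{align*}
c_1=\beta b_1,\qquad c_2=\beta b_2,\qquad c_0(z)=-\beta\,b_0(z+\alpha_i).
\end{align*}
By Lemma~\ref{lem:product}, these are exactly the coefficients in the symbols of $\beta X_i*u_1$, $\beta X_i*u_2$ and $-\beta u_0*X_i$. Apply~\eqref{eq:gauge} with $c=\exp(\beta X_i)$. The linear terms of the exponential series cancel $\sigma_{|k_j|+w_i}(\epsilon_j)$ for each $j$, and the higher terms have order at least $|k_j|+2w_i$. The symbols are unchanged and the new gap exceeds $w_i$, as claimed.

\paragraph{Step 3: Conclusion.}
Start with $u_j=\mu_j'$ and repeat Step~2. The gap increases strictly, and its finite values lie in $\{w_1,\dots,w_r\}$. After at most $r$ repetitions it is infinite. Thus there is $c\in N_\C$ such that, in $\cA$,
\begin{align*}
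\nu_0=\mu_0'*\delta_{c^{-1}},\qquad\nu_1=\delta_c*\mu_1',\qquad\nu_2=\delta_c*\mu_2'.
\end{align*}
Lemma~\ref{lem:realN}, applied to the second identity, gives $c\in N$. Both sides of each identity are now measures that agree on $\cP$, so they are equal. The theorem follows with $a=cg$. \qed

\section{Groups with compact subgroups}\label{app:compact}

\subsection{Proof of Proposition~\ref{prop:fail}}\label{app:fail}

We may assume that $d\ge2$. Let $\mathbb T\subset G$ be a circle with angular coordinate $\theta$, and put
\begin{align*}
u_\pm(\theta)=3+\cos\theta\pm\cos(d\theta).
\end{align*}
These positive functions are not translates of each other. A translation that preserves their common first harmonic is trivial.

For $k\le d$, expand $\int_{\mathbb T}\prod_{j=1}^ku_\pm(st_j)\,ds$ into harmonics. Only lists of $k$ frequencies from $\{0,\pm1,\pm d\}$ with sum zero contribute. In such a list, $d$ and $-d$ occur equally often, since at most $d-1$ frequencies of size one cannot cancel a non-zero multiple of $d$. The integral therefore does not depend on the sign in $u_\pm$.

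For a non-negative $\psi\in C_c(G)$ with integral one, set $f_\pm(g)=\int_{\mathbb T}u_\pm(t)\psi(t^{-1}g)\,dt$. Then
\begin{align*}
A^{(k)}_{f_\pm}(x_1,\dots,x_k)=\int_{\mathbb T^k}\prod_j u_\pm(t_j)\,\Psi(t)\,dt,\qquad \Psi(t)=\int_G\prod_j\psi(t_j^{-1}gx_j)\,dg.
\end{align*}
By left invariance of $dg$, $\Psi$ is unchanged when all $t_j$ are multiplied by the same $s\in\mathbb T$. Averaging over $s$ shows that $A^{(k)}_{f_+}=A^{(k)}_{f_-}$ for $k\le d$.

Let the support of $\psi$ shrink to $e$ along a sequence. The measures $f_\pm\,dg$ converge weakly to $u_\pm\,dt$. Suppose that $f_-$ were a translate of $f_+$ at every stage. The translating elements would lie in a fixed compact set, and a limit point $a$ would carry $u_+\,dt$ to $u_-\,dt$. Comparing supports gives $a\in\mathbb T$, which is impossible. So some choice of $\psi$ gives the required pair. \qed

\subsection{Proof of Theorem~\ref{thm:red}}\label{app:red}

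A Hadamard manifold is a complete, simply connected Riemannian manifold of non-positive curvature. In such a manifold, every non-empty compact set lies in a unique closed ball of least radius, its \emph{circumball}, and every compact group of isometries has a fixed point~\cite[II.2]{BH}.

\begin{lem}\label{lem:ball}
The circumball of a non-empty compact set $C$ in a Hadamard manifold of dimension $n$ is also the circumball of some $n+1$ points of $C$, not necessarily distinct.
\end{lem}

\begin{proof}
Let the circumball have center $c$ and radius $R$. Consider the vectors $\exp_c^{-1}(x)$ for those $x\in C$ at distance exactly $R$ from $c$. Their convex hull contains $0$. Otherwise some direction makes an acute angle with all of them, and a small displacement of $c$ in that direction reduces the radius.

By Carath\'eodory's theorem, $\sum_{j=0}^n\lambda_j\exp_c^{-1}(x_j)=0$ for some such points $x_j$ and weights $\lambda_j\ge0$ of sum one. The convex function $\sum_j\lambda_j\operatorname{dist}(\cdot,x_j)^2$ has a critical point at $c$, so its minimum is $R^2$. Every ball that contains the $x_j$ therefore has radius at least $R$.
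\end{proof}

\begin{lem}\label{lem:action}
A non-compact Lie group $H$ with finitely many components acts transitively and isometrically on a Hadamard manifold of positive dimension.
\end{lem}

\begin{proof}
Let $R_0$ be the radical of the identity component $H^0$. Suppose first that $H^0/R_0$ is not compact. Let $\mathfrak s\ne0$ be the sum of the non-compact simple ideals of its Lie algebra. Then $H$ acts by automorphisms of $\mathfrak s$, and hence isometrically on the symmetric space of Cartan involutions of $\mathfrak s$. This action is transitive.

Now suppose that $H/R_0$ is compact. Let $R_{i+1}$ be the closure of $[R_i,R_i]$. These subgroups are connected and normal in $H$, and eventually trivial. Take the last $i$ for which $H/R_i$ is compact. The connected abelian group $R_i/R_{i+1}$ is not compact. Dividing $H/R_{i+1}$ by the maximal torus of this subgroup gives an extension of a compact group $L$ by a non-zero vector group $E$. Such an extension splits~\cite{Hoch}. The group $E\rtimes L$ acts transitively on $E$, and isometrically for an $L$-invariant inner product.
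\end{proof}

In the setting of Lemma~\ref{lem:action}, the manifold is contractible, so a point stabilizer again has finitely many components. Every compact subgroup of $H$ is conjugate into this stabilizer. Start from $G$ and repeatedly pass to stabilizers. The dimension drops at each stage, so the process ends at a compact subgroup. That subgroup contains a conjugate of $K$, and hence is a conjugate of $K$. The dimensions of the manifolds used add up to $\ell$.

For a tuple $a=(a_1,\dots,a_m)$ in $G$ and a compact set $S$, write
\begin{align*}
E(a,S)=\{g\in G: ga_i\in S\text{ for all }i\}.
\end{align*}

\begin{lem}[Fixing the non-compact directions]\label{lem:anchors}
Let $S,S'\subset G$ be non-empty compact sets. Suppose that, for every tuple $a$ of length at most $2\ell$, the set $E(a,S)$ is empty if and only if $E(a,S')$ is empty. After replacing $S$ and $S'$ by suitable left translates, there is a tuple $a$ in $S\cap S'$, of length at most $2\ell$, with $E(a,S)\cup E(a,S')\subset K$.
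\end{lem}

\begin{proof}
The hypothesis is unaffected by translating either set. We maintain a closed subgroup $H$ with finitely many components, and a tuple $a$ in $S\cap S'$ with $E(a,S)\cup E(a,S')\subset H$. Initially $H=G$ and $a$ is empty.

Suppose that $H$ is not compact. Let it act as in Lemma~\ref{lem:action} on a manifold of dimension $n$, with base point $o$. Put $x=a_1$, or $x=e$ if $a$ is empty. The sets
\begin{align*}
C=\{g\in H: gx\in S\},\qquad C'=\{g\in H: gx\in S'\}
\end{align*}
are non-empty and compact. Let the circumballs of $Co$ and $C'o$ have centers $c,c'$ and radii $R,R'$. By symmetry, assume that $R\ge R'$. By Lemma~\ref{lem:ball}, choose $g_0,\dots,g_n\in C$ such that the points $g_jo$ have the same circumball as $Co$. Extend $a$ to the tuple $b=(a,g_0x,\dots,g_nx)$, whose entries lie in $S$.

If $g\in E(b,S)$, then $g\in H$ and $gg_j\in C$. The points $gg_jo$ have a circumball with center $gc$ and radius $R$, and they lie in the ball with center $c$ and radius $R$. Hence $gc=c$. In the same way, if $g\in E(b,S')$, then these points lie in the ball with center $c'$ and radius $R'\le R$. This forces $R'=R$ and $gc=c'$.

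By hypothesis, there is some $g'\in E(b,S')$. Replace $S'$ by $g'^{-1}S'$. Now $b$ lies in $S\cap S'$, and both $E(b,S)$ and $E(b,S')$ lie in the stabilizer of $c$. Continue with this stabilizer and the tuple $b$.

Each stage adds $n+1\le2n$ entries, so the length never exceeds $2\ell$. The process ends with $H=\eta K\eta^{-1}$ for some $\eta\in G$. Since $E(\eta^{-1}a,\eta^{-1}S)=\eta^{-1}E(a,S)\eta$, it remains to translate $a$, $S$ and $S'$ by $\eta^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
If $\ell=0$, then $G=K$ and there is nothing to prove. Assume that $\ell\ge1$. The second-order autocorrelation detects the zero signal, so we may assume that $S=\supp f$ and $S'=\supp h$ are non-empty.

For $x\in G^m$ with $1\le m\le2\ell$, consider
\begin{align*}
D_f(x)=A_f^{(2m)}(x_1,x_1,\dots,x_m,x_m)=\int_G\prod_i f(gx_i)^2\,dg.
\end{align*}
This continuous function is positive exactly on the left translates of tuples in $\{f\ne0\}^m$. Its support is the closed set $G\cdot S^m=\{x:E(x,S)\ne\emptyset\}$. Since $D_f=D_h$, Lemma~\ref{lem:anchors} applies. Translate $f$ and $h$ as it prescribes, which does not change their autocorrelations. Let $a\in G^m$ be the resulting tuple, and let $U_n$ be shrinking neighborhoods of $a$ in $G^m$.

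Because $a\in S^m$, we have $\int_{U_n}D_f>0$. Let $\rho_n$ be the probability measure on $G$ proportional to $\big(\int_{U_n}\prod_if(gx_i)^2\,dx\big)\,dg$. It is carried by the compact set $\{g: g\overline{U_n}\cap S^m\ne\emptyset\}$. These sets decrease to $E(a,S)\subset K$.

For $k\le d$ and $y_1,\dots,y_k\in G$, the continuous function
\begin{align*}
\Phi(g)=\int_K\prod_jf(g\kappa y_j)\,d\kappa
\end{align*}
equals $M_f^{(k)}(y_1,\dots,y_k)$ on $K$. By Lemma~\ref{lem:conc}, $\int\Phi\,d\rho_n$ tends to this value. Written out, this says that
\begin{align}
M_f^{(k)}(y_1,\dots,y_k)=\lim_{n\to\infty}\frac{\displaystyle\int_K\int_{U_n}A_f^{(2m+k)}(x_1,x_1,\dots,x_m,x_m,\kappa y_1,\dots,\kappa y_k)\,dx\,d\kappa}{\displaystyle\int_{U_n}A_f^{(2m)}(x_1,x_1,\dots,x_m,x_m)\,dx}. \label{eq:redlimit}
\end{align}
The same formula holds for $h$, with the same neighborhoods. Since $2m+k\le d+4\ell$, the right-hand sides agree, and the theorem follows.
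\end{proof}

\end{document}
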